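\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\St}{\operatorname{St}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Greedy Group Spanners for Network Design with Coverage Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group spanner for $g$ terminal sets is a cheap subgraph in which each of the sets still has a cheap Steiner tree. Barman, Chawla and Umboh constructed a $(14,4\log g)$ group spanner for any unweighted graph in which every vertex is a terminal. From it they derived an $O(\log g)$-approximation for network design with coverage costs and sunflower demands on such graphs. We give a simpler proof of these results. In place of their two-phase algorithm, which maintains an orientation by reversing directed paths, we use one greedy pass and a short counting argument. The proof gives a $(6,4\log g)$ group spanner and, with other parameters, an $O(\log g/\log\log g)$-approximation.

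The same paper also states that a primal-dual algorithm is a $2$-approximation for laminar demands. We show that this statement is false: with only two commodities, the ratio of that algorithm can approach $3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When several data streams send the same packet across a link, the link needs to carry only one copy of it. A network designer can therefore save bandwidth by steering similar streams onto common routes, at the price of making those routes longer. How much sharing is possible if no stream is to take a long detour?

Network design with coverage costs~\cite{BC12,BCU} makes this question precise. Each of $g$ commodities has a set of terminals and a set of packets, and must be routed on a tree that connects its terminals. An edge is charged once for every distinct packet that crosses it. In the \emph{sunflower demands} setting, a packet is either common to all commodities or private to one. The common packets pay for the union of the trees and the private packets pay for the individual trees, so both must be kept small.

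Barman, Chawla and Umboh~\cite{BCU} captured this pair of requirements in the notion of an \emph{$(\alpha,\beta)$ group spanner}. Such a subgraph costs at most $\alpha$ times the optimal Steiner forest, and preserves the Steiner tree cost of every terminal set up to a factor $\beta$. For unweighted graphs in which every vertex is a terminal, they construct a $(14,4\log g)$ group spanner and deduce an $O(\log g)$-approximation for sunflower demands~\cite[Lemma~8 and Theorem~9]{BCU}.\footnote{All references to statements and algorithms of~\cite{BCU} are to the arXiv version.} This is the theorem that we reprove.

Their construction orders the vertices of an approximate Steiner tree for each commodity. It then arranges for every vertex to be close, in the spanner, to an earlier vertex of the same tree. A vertex that violates this condition can be repaired by buying the edge to its parent, and the difficulty is to bound the number of repairs. For this purpose they start from a spanning tree and ration the repairs. A first phase buys an edge only if the purchased edges can be kept oriented with out-degrees at most two, by reversing a short directed path if necessary. A second phase makes the remaining repairs, which are counted using binary trees in the final orientation.

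We show that no rationing is needed. It suffices to go through the commodities once and make each repair as it comes up. This removes the initial spanning tree, the orientation and its invariant, the path reversals and the division into phases. To count the repairs, we look at the ball around the repaired vertex \emph{at the moment of the repair}. The balls of one commodity are disjoint, so in an $n$-vertex graph at most $n$ repairs in total have a ball with $g$ or more vertices. The other repairs number at most $2n$. Otherwise they would contain a subgraph of minimum degree three, and the last edge bought in that subgraph would have had a large ball. Section~\ref{sec:sunflower} gives the details.

The other result stated in~\cite{BCU} is that a certain primal-dual algorithm is a $2$-approximation for \emph{laminar demands}. That statement cannot be reproved, since the algorithm does not have this ratio. Section~\ref{sec:laminar}, which is independent of the proof above, gives a counterexample. We do not settle whether some other algorithm achieves a factor of $2$ for laminar demands.

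\subsection{Connections to earlier work}

The closest work is~\cite{BCU}, which contains the only earlier proof of the group spanner bound that we know of. We keep its reduction from routing to group spanners and its test for when a vertex needs a repair. Two further observations come from that paper: repairs create no short cycles, and vertices of one tree that fail the test have disjoint neighborhoods. What we add is the classification of edges by the size of a ball at the time of purchase, and the last-edge argument that bounds the edges with small balls.

When the terminal sets are the edges of the graph, our algorithm is the greedy spanner of Alth\"ofer et al.~\cite{ADDJS93}. Passing to a subgraph of large minimum degree and counting short paths in it is the usual proof of the Moore bound, on which the analysis of that spanner rests. Our size bound, $O(n\,g^{1/k})$ edges for stretch $O(k)$, is the counterpart of the familiar $O(n^{1+1/k})$. Charging greedy purchases to disjoint balls is also standard for the online Steiner tree problem; see Alon and Azar~\cite{AA93}.

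For laminar demands with a common source, Barman and Chawla~\cite{BC12} give an approximation that is logarithmic in the number of packets. Demands that form a chain already include the multi-level Steiner tree problem; see Ahmed et al.~\cite{MLST} and the references there.

\section{Problem Definition}
\label{sec:prelim}

An instance consists of an undirected graph $G=(V,E)$ with edge costs $c_e\ge 0$, terminal sets $X_1,\dots,X_g\subseteq V$, and packet sets $D_1,\dots,D_g$. Each $X_j$ lies in one component of $G$. A solution chooses for each $j$ a tree $T_j$ containing $X_j$, and its cost is
\[
\sum_{e\in E} c_e\,\Bigl|\bigcup_{j:\,e\in T_j} D_j\Bigr|.
\]
As in~\cite{BCU}, every terminal set has at least two vertices. We assume $g\ge2$, since $g=1$ is the Steiner tree problem. Logarithms are to base $2$, and $n=|V|$.

For a subgraph $H$, let $c(H)$ be its cost and $|H|$ its number of edges. Let $\dist_H$ denote distance in $H$, which is infinite between different components, and let $\St_H(X)$ be the least cost of a tree in $H$ containing $X$. We use one outside result, the minimum spanning tree heuristic: in any graph $H$ that connects $X$, a tree containing $X$ of cost at most $2\St_H(X)$ can be found in polynomial time~\cite[Chapter~3]{Vaz01}.

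\paragraph{Laminar demands.} Any two of the sets $D_j$ are disjoint or nested.

\paragraph{Sunflower demands.} There are pairwise disjoint sets $P,P_1,\dots,P_g$ with $D_j=P\cup P_j$. The cost of a solution then equals
\begin{equation}
\label{eq:cost}
|P|\;c\Bigl(\bigcup_j T_j\Bigr)+\sum_j |P_j|\,c(T_j).
\end{equation}

\paragraph{Group spanners.} Let $F^*$ be an optimal Steiner forest, that is, a cheapest subgraph that connects each $X_j$. A subgraph $H$ is an \emph{$(\alpha,\beta)$ group spanner} if $c(H)\le\alpha\,c(F^*)$ and $\St_H(X_j)\le\beta\,\St_G(X_j)$ for every $j$. The following reduction is from~\cite{BCU}; we include its proof.

\begin{lemma}
\label{lem:reduction}
From an $(\alpha,\beta)$ group spanner $H$ one can compute, in polynomial time, a $\max\{\alpha,2\beta\}$-approximate solution for any sunflower demands on the same terminal sets.
\end{lemma}

\begin{proof}
Let $T_j$ be a $2$-approximate Steiner tree for $X_j$ in $H$. By~\eqref{eq:cost}, this solution costs at most $\alpha|P|\,c(F^*)+2\beta\sum_j|P_j|\St_G(X_j)$. Again by~\eqref{eq:cost}, every solution costs at least $|P|\,c(F^*)+\sum_j|P_j|\St_G(X_j)$.
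\end{proof}

\section{A greedy approximation for the sunflower demands setting}
\label{sec:sunflower}

In this section $G$ is unweighted, meaning that $c_e=1$ for all $e$. We first state the spanner bound and derive the theorem from it. The case of interest for~\cite{BCU} is $d=2$ and $k=\lfloor\log g\rfloor$.

\begin{lemma}
\label{lem:main}
Let $G$ be unweighted with $V=\bigcup_j X_j$, and let $d,k$ be positive integers with $1+d+\dots+d^k\ge g$. Then a $(2d+2,\,4k)$ group spanner can be found in polynomial time.
\end{lemma}

\begin{theorem}
\label{thm:main}
For unweighted graphs with $V=\bigcup_j X_j$, a $(6,\,4\log g)$ group spanner can be found in polynomial time. On these graphs, network design with coverage costs and sunflower demands has an $(8\log g)$-approximation, and also an $O(\log g/\log\log g)$-approximation.
\end{theorem}

\begin{proof}
Take $d=2$ and $k=\lfloor\log g\rfloor$ in Lemma~\ref{lem:main}, which is allowed because $2^{k+1}-1\ge g$. This gives the spanner, and Lemma~\ref{lem:reduction} gives the ratio $8\log g$. For the last claim, let $k$ be the least positive integer with $k^k\ge g$, and take $d=k$. The ratio is then $\max\{2k+2,8k\}=O(\log g/\log\log g)$.
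\end{proof}

The rest of the section proves Lemma~\ref{lem:main}.

\subsection{Algorithm}

Algorithm~\ref{alg:greedy} has one round per commodity and runs in polynomial time. It depends on $k$, whereas $d$ appears only in the analysis.

\begin{algorithm}[H]
\caption{Greedy group spanner}
\label{alg:greedy}
\begin{algorithmic}[1]
\STATE $H\gets(V,\emptyset)$
\FOR{$j=1,\dots,g$}
\STATE Find a $2$-approximate Steiner tree $R_j$ for $X_j$ in $G$, and root it anywhere.
\FOR{each non-root vertex $x$ of $R_j$, in preorder}
\IF{$\dist_H(x,x')>2k$ for every vertex $x'$ of $R_j$ that precedes $x$}
\STATE Add to $H$ the edge from $x$ to its parent in $R_j$.
\ENDIF
\ENDFOR
\ENDFOR
\RETURN $H$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We begin with the stretch.

\begin{lemma}
\label{lem:stretch}
$\St_H(X_j)\le 4k\,\St_G(X_j)$ for every $j$.
\end{lemma}

\begin{proof}
Once a non-root vertex of $R_j$ has been processed, $H$ has a path of length at most $2k$ from it to an earlier vertex of $R_j$. Together these $|R_j|$ paths join every vertex of $R_j$ to the root. They have at most $2k|R_j|\le4k\,\St_G(X_j)$ edges.
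\end{proof}

Now we count the edges of $H$. For an edge $e$ of $H$, let $x_e$ be the vertex that was being processed when $e$ was added, and let $H_e$ be the graph just before that step. Define
\[
B_e=\{v\in V:\dist_{H_e}(x_e,v)\le k\}.
\]
Call $e$ \emph{heavy} if $|B_e|\ge g$, and \emph{light} otherwise.

\begin{lemma}
\label{lem:heavy}
There are at most $n$ heavy edges.
\end{lemma}

\begin{proof}
Let $e$ be added before $f$ in the same round, so that $x_e$ precedes $x_f$ and $H_e\subseteq H_f$. If $B_e$ and $B_f$ met, then $\dist_{H_f}(x_f,x_e)\le2k$, and $f$ would not have been added. So the balls of one round are disjoint, and each of the $g$ rounds adds at most $n/g$ heavy edges.
\end{proof}

\begin{lemma}
\label{lem:light}
There are at most $dn$ light edges.
\end{lemma}

\begin{proof}
A parent precedes its child, so the ends of any edge $e$ of $H$ are more than $2k$ apart in $H_e$. Applying this to the last edge added to a cycle shows that $H$ has no cycle of length at most $2k$.

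Suppose that there are more than $dn$ light edges. In the graph they form, repeatedly delete a vertex of degree at most $d$. This destroys at most $dn$ edges, so it leaves a nonempty graph $K$ of minimum degree at least $d+1$. Let $e$ be the edge of $K$ that was added last. Then $K-e\subseteq H_e$.

Consider the paths in $K-e$ that start at $x_e$ and have length at most $k$. None of them reaches the other end of $e$. Since there are no short cycles, each one of length less than $k$, including the path of length zero, can be extended in at least $d$ ways. For the same reason, different paths end at different vertices. Hence $|B_e|\ge1+d+\dots+d^k\ge g$, contradicting the fact that $e$ is light.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Every vertex belongs to a terminal set of size at least two, and is therefore incident to an edge of $F^*$. Thus $n\le2|F^*|$. Lemmas~\ref{lem:heavy} and~\ref{lem:light} give $|H|\le(d+1)n\le(2d+2)|F^*|$, and Lemma~\ref{lem:stretch} bounds the stretch.
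\end{proof}

\section{A counterexample for the laminar demands setting}
\label{sec:laminar}

Theorem~7 of~\cite{BCU} states that Algorithm~1 of that paper, an extension of the Goemans--Williamson method~\cite{GW95}, is a $2$-approximation for laminar demands. We need to describe the algorithm only for two commodities with $D_1\subsetneq D_2$ and $X_2\subseteq X_1$.

The algorithm runs phase $1$ and then phase $2$. Phase $i$ grows a forest $F_i$ from the empty set until it connects $X_i$. The components of $(V,F_i)$ that separate $X_i$ are \emph{active}, and their dual variables rise at unit rate. In other words, each active component pays at unit rate toward every edge that leaves it. Such an edge $e$ is \emph{tight} when its total payment, including that of the earlier phase, reaches $|D_i|c_e$. Tight edges leaving active components are added to $F_i$ one at a time. Afterwards $F_2$ is pruned to a minimal set $H_2$ that connects $X_2$, and $F_1$ is pruned to a minimal set $H_1$ such that $H_1\cup H_2$ connects $X_1$. Commodity $2$ is routed in $H_2$, and commodity $1$ in $H_1\cup H_2$.

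\begin{theorem}
\label{thm:laminar}
For every integer $q\ge2$ there is a laminar instance with two commodities on which this algorithm pays at least $3q^3$, however ties are broken, while the optimum is at most $(q+1)(q^2+2q-1)$. The quotient of these bounds exceeds $2$ for $q=7$ and tends to $3$ as $q\to\infty$.
\end{theorem}

\begin{proof}
Take a spider with center $s$ and $q$ legs, each a path of $q$ edges of cost $1$. Let $v_1,\dots,v_q$ be its leaves. Add a vertex $r$, and join it to each $v_i$ by a \emph{long} edge of cost $2q-1$. Set
\[
X_1=V,\qquad X_2=\{r,v_1,\dots,v_q\},\qquad D_1=\{1,\dots,q\},\qquad D_2=\{1,\dots,q+1\}.
\]
Routing both commodities on the spider and one long edge costs $(q+1)(q^2+2q-1)$.

In phase $1$ all components are active. The spider edges become tight together at time $q/2$, before any long edge, and all of them are added. Two components remain, the spider and $\{r\}$. The long edges then become tight together, and the phase ends. At this point every edge $e$ has been paid exactly $qc_e$.

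In phase $2$ an edge $e$ therefore needs a further payment of $c_e$. The component of $v_i$ absorbs one edge of its leg per unit of time, and would reach $s$ at time $q$. But the long edges are paid from both ends, so they all become tight at time $q-\frac12$. All of them are added, and the phase ends with $s$ still isolated. Hence $H_2$ consists of the $q$ long edges, and each of these carries $q+1$ packets.

The tree of commodity $1$ spans $q^2+2$ vertices, so it contains at least $q^2+1-q$ spider edges. Each of these carries $q$ packets. The total cost is at least
\[
(q+1)\,q\,(2q-1)+q\,(q^2+1-q)=3q^3.
\]
For $q=7$ the two bounds are $1029$ and $496$.
\end{proof}

The step of~\cite{BCU} that fails is in the proof of Lemma~6 there. That proof contracts the current components of a phase, and bounds the average degree of the contracted solution by $2$ on the grounds that the solution is a forest. However, edges chosen in a later phase can form cycles after this contraction. In the instance above, the last two components of phase $1$ are joined by all $q$ edges of $H_2$.

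\begin{thebibliography}{9}

\bibitem{MLST}
R.~Ahmed, P.~Angelini, F.~Darabi Sahneh, A.~Efrat, D.~Glickenstein, M.~Gronemann, N.~Heinsohn, S.~G. Kobourov, R.~Spence, J.~Watkins, and A.~Wolff.
Multi-level Steiner trees. arXiv:1804.02627, 2018.

\bibitem{AA93}
N.~Alon and Y.~Azar.
On-line Steiner trees in the Euclidean plane.
\emph{Discrete \& Computational Geometry}, 10:113--121, 1993.

\bibitem{ADDJS93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete \& Computational Geometry}, 9:81--100, 1993.

\bibitem{BC12}
S.~Barman and S.~Chawla.
Traffic-redundancy aware network design.
In \emph{SODA}, 2012. arXiv:1110.4150.

\bibitem{BCU}
S.~Barman, S.~Chawla, and S.~Umboh.
Network design with coverage costs. arXiv:1304.3868, 2013.
Conference version in \emph{APPROX/RANDOM 2014}, LIPIcs 28, pages 48--63.

\bibitem{GW95}
M.~X. Goemans and D.~P. Williamson.
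A general approximation technique for constrained forest problems.
\emph{SIAM Journal on Computing}, 24(2):296--317, 1995.

\bibitem{Vaz01}
V.~V. Vazirani.
\emph{Approximation Algorithms}. Springer, 2001.

\end{thebibliography}

\end{document}
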